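\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\eps{\varepsilon}
\def\E{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\K{\mathcal{K}}
\def\M{\mathcal{M}}
\def\D{\mathcal{D}}
\def\W{\mathcal{W}}
\def\EE{\mathcal{E}}
\def\Im{\operatorname{Im}}
\def\Re{\operatorname{Re}}
\newcommand{\fe}[1]{[\![ #1 ]\!]}
\newcommand{\head}[1]{\medskip\noindent\underline{\it #1}}

\title{Sharp decay and avoided criticality in a supersymmetric hierarchical model for disordered $3d$ semimetals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the supersymmetric hierarchical model for Weyl semimetals of Antinucci, Fresta and Porta. For large block size $L$ and small disorder $\lambda$, they found a chemical potential $\mu_*$ at which the two-point function at distance $d$ is the free one, up to a relative error $(\lambda/d)^{\theta}$, $\theta<1/2$. They expected $\mu_*$ to be real. For every even $L\ge2$ we prove the optimal exponents, $\theta=2$ in infinite volume and $\theta=1$ uniformly in the volume, with explicit leading constants. We show that $\mu_*$ is not real: $\Im\mu_*=\exp(-(1+o(1))/(4L^3\lambda))$. At every real chemical potential and every disorder strength, the free decay $d^{-2}$ is replaced by a bound $d^{-3}$. The proofs combine a contour rotation, which turns the renormalization group into a perturbed central limit theorem, with an analysis of rare resonances.
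\end{abstract}

\section{Introduction}

A basic question about a disordered quantum system is whether the long distance behavior of the clean model survives a weak random potential. In a three-dimensional Weyl semimetal the clean Green's function at the nodal energy decays as $\|x-y\|^{-2}$, and power counting suggests that this law is stable \cite{Fra}. Nandkishore, Huse and Sondhi \cite{NHS} argued that rare fluctuations of the potential nevertheless create an exponentially small density of states at the node. This was disputed in \cite{BDA}, and it is supported by numerics \cite{PHD} and by a recent instanton calculation \cite{Wi}. Gurarie \cite{Gu} predicted that the same fluctuations give the averaged Green's function a finite, exponentially large correlation length. This scenario is known as avoided criticality. The works just cited are not mathematically rigorous.

Supersymmetry \cite{Ef} expresses the averaged Green's function as a correlation of a quartic field theory with imaginary covariance. On the lattice, Fresta \cite{Fre} used this representation to prove exponential decay in regimes that do not include the massless point. Antinucci, Fresta and Porta \cite{AFP} constructed the massless theory in a hierarchical approximation modelled on \cite{GK}. Their theorem, recalled in Section \ref{sec:results}, gives the free decay at a tuned chemical potential $\mu_*\in\mathbb C$. Right after stating it they express the belief that $\mu_*$ is real, which would mean that the semimetal is stable in this model. We know of no later improvement of their result.

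In this paper we prove the following for the model of \cite{AFP}.
\begin{itemize}
\item[(i)] The theorem holds for all block sizes, with optimal error exponents. It extends to a sector of noncritical chemical potentials.
\item[(ii)] The critical chemical potential is not real, and we find the exact exponential order of its imaginary part.
\item[(iii)] The free decay fails at every real chemical potential, for every disorder strength.
\end{itemize}
Thus criticality is avoided in this model, on an exponentially large length scale of the kind predicted in \cite{Gu}.

Several of our tools have a history. Schur complement recursions for the potential were used for the hierarchical Anderson model in \cite{MG,MLP,vSW}; see also \cite{Bo} for its weak disorder analysis. The competition between Cauchy laws and vanishing disorder was studied there by numerical and perturbative methods \cite{MLP}. Cauchy disorder acts as an imaginary energy \cite{Ll}, and the presence of a Cauchy component is a hypothesis in results of \cite{Kr,vSW}. Here we prove that one renormalization step creates such a component from Gaussian disorder. The reduction of supersymmetric functions to one variable is in the spirit of \cite{CK}, and shifts of Gaussian contours appear in \cite{CFS}. Flows with a complex coupling and a mass in a sector were controlled by Brydges and Imbrie \cite{BI} for the hierarchical self-avoiding walk. Our proofs do not use the estimates of \cite{AFP}.

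Section \ref{sec:model} defines the model and states the results. Section \ref{sec:RG} controls the effective potential. Sections \ref{sec:2pt}, \ref{sec:real} and \ref{sec:im} prove the three theorems. The appendices contain the tuning of the chemical potential, four technical lemmas and a symmetry argument.

\section{The model}\label{sec:model}

\subsection{The hierarchical superfield and its Gibbs state}

Let $L\ge2$ be even, $N\ge1$, $\Lambda=\{0,\dots,L^N-1\}^3$, and set
\[
n=L^3,\qquad g=\frac1{L^2-1},\qquad x_h=\lfloor L^{-h}x\rfloor .
\]
The values of $x_h$ are the \emph{sites of scale $h$}. A \emph{block of scale $h$}, $0\le h<N$, consists of the $n$ sites of scale $h$ with a common value of $x_{h+1}$. Fix a function $A:\mathbb N^3\to\{\pm1\}$ that is $L$-periodic in each direction and sums to zero on every block.

Each block $b$ carries a superfield $\zeta_b$, made of a complex variable and a pair of Grassmann variables for each spin $\sigma=\uparrow,\downarrow$. The hierarchical superfield $\Phi=(\phi,\psi)$ is
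\[
\Phi_x=\sum_bB_{xb}\zeta_b,\qquad B_{xb}=L^{-h}A_{x_h}\mathbf 1(x_h\in b)\quad\text{for $b$ of scale $h$}.
\]
The columns of $B$ are orthogonal, and those of scale $h$ have squared norm $L^{h+3}$. Write $\Phi_x\cdot\Phi_x=\sum_\sigma(\phi^+_{x,\sigma}\phi^-_{x,\sigma}+\psi^+_{x,\sigma}\psi^-_{x,\sigma})$. For $\lambda>0$ and $\mu\in\mathbb C$, the Gibbs state is
\begin{equation}\label{gibbs}
\langle P\rangle_N=\int d\zeta\;e^{-i\sum_b\zeta_b\cdot\zeta_b-\sum_x[\lambda(\Phi_x\cdot\Phi_x)^2+i\mu\,\Phi_x\cdot\Phi_x]}\,P ,
\end{equation}
with the usual normalization of $d\zeta$, for which $\langle1\rangle_N=1$. Since $B$ is injective, the quartic term makes polynomial correlations entire functions of $\mu$. The two-point function has the form (see Section \ref{sec:pot})
\[
\langle\phi^+_{x,\sigma}\phi^-_{y,\sigma'}\rangle_N=-\langle\psi^+_{x,\sigma}\psi^-_{y,\sigma'}\rangle_N=-i\delta_{\sigma\sigma'}\,G_N(x,y).
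\]
Let $k=\min\{h\ge0:x_{h+1}=y_{h+1}\}$, and let $d=L^k$ be the hierarchical distance of $x$ and $y$. The relative deviation $\EE_N$ from the free covariance $BB^T$ is defined by
\begin{equation}\label{defE}
G_N(x,y)=\sum_{h=k}^{N-1}L^{-2h}A_{x_h}A_{y_h}+\frac{\EE_N(x,y)}{d^2}.
\end{equation}

\subsection{Main results}\label{sec:results}

The main theorem of \cite{AFP} states that for $L$ large, $\theta<1/2$ and $\lambda$ small there is a unique $\mu=O(\lambda)$ in $\mathbb C$ for which $|\EE_N|\le K(\lambda/d)^\theta$, uniformly in $N,x,y$.

Throughout, the constants $c,C,K$ and those implicit in $O(\cdot)$ depend only on $L$, unless otherwise indicated.

\begin{theorem}\label{thm:main}
Let $L\ge2$ be even. There is $\bar\lambda>0$ such that for $0<\lambda<\bar\lambda$ there exists $\mu_*=2L^2g\lambda+O(\lambda^2)\in\mathbb C$ with the following properties.
\begin{itemize}
\item[(i)] At $\mu=\mu_*$, for all $N,x,y$,
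\begin{equation}\label{main1}
|\EE_N(x,y)|\le K\Big(\frac{\lambda^2}{d^2}+\frac{\lambda d}{L^{2N}}\Big)\le 2K\frac\lambda d .
\end{equation}
Both terms are sharp. With $a_L=4n^2\big(1+3g^2-\frac{3ng}{n-1}\big)>0$,
\begin{align}
\lim_{N\to\infty}\EE_N(x,y)&=a_L\frac{\lambda^2}{d^2}\Big(A_{x_k}A_{y_k}+\frac1{L^4-1}+O(\lambda^{1/2})\Big),\label{main2}\\
\EE_N(x,y)&=-2ng\,\frac\lambda d\big(A_{x_k}A_{y_k}+O(\lambda^{1/2})\big)\qquad\text{if }d=L^{N-1}.\label{main3}
\end{align}
\item[(ii)] For some $c>0$, $\mu_*$ is the only point of the disc $|\mu|\le c$ at which $\sup_{N,x,y}|\EE_N(x,y)|\le c$.
\item[(iii)] If $-3\pi/4\le\arg(\mu-\mu_*)\le0$, there is $\Delta=(\mu-\mu_*)(1+O(\lambda))$ such that, for all $N,x,y$,
\begin{equation}\label{main4}
G_N(x,y)=\sum_{h=k}^{N-1}L^{-2h}A_{x_h}A_{y_h}\,\frac{1+O(\lambda L^{-h})}{1+L^{h+3}\Delta}.
\end{equation}
\end{itemize}
\end{theorem}

By (ii), for small $\lambda$ our $\mu_*$ is the chemical potential constructed in \cite{AFP}.

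\begin{theorem}\label{thm:im}
For every even $L\ge2$ and all small $\lambda>0$,
\[
\Im\mu_*\ge c\lambda^3e^{-1/(4L^3\lambda)}>0,\qquad\text{and}\qquad\lim_{\lambda\to0^+}\lambda\log\Im\mu_*=-\frac1{4L^3}.
\]
\end{theorem}

The last result requires no smallness assumption.

\begin{theorem}\label{thm:real}
Let $L\ge2$ be even, $\lambda>0$ and $\mu\in\mathbb R$. Set
\begin{equation}\label{eta}
\xi=\frac{1+n\mu}{\sqrt{2n\lambda}},\qquad\eta=c\sqrt\lambda\,(1+|\xi|)^{-5}e^{-\xi^2/2},
\end{equation}
with $c>0$ small enough. Then $|G_N(x,y)|\le\eta^{-1}d^{-3}$ for all $N$ and all $x,y$ with $d>1$.
\end{theorem}

\begin{remark}
Theorem \ref{thm:main}(iii) applies at the real point $\mu=\Re\mu_*$. Let
\[
\ell=1/\Im\mu_*=e^{(1+o(1))/(4L^3\lambda)}.
\]
Then \eqref{main4} gives $\EE_N=O(\lambda/d+d/\ell)$, so the free law holds for $d\ll\ell$. For $d\ge C\ell$, it shows that $|G_N|$ is bounded above and below by multiples of $\ell/d^3$. The power in Theorem \ref{thm:real} is therefore optimal. It is the decay of the orthogonal projection onto the range of $B$, which takes the place of exponential decay in this model.
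\end{remark}

\head{Relation with the lattice model.} The state \eqref{gibbs} represents an averaged resolvent for $\Im\mu<0$. The point $\mu_*$ is reached only by analytic continuation across the real axis, so Theorem \ref{thm:im} does not conflict with Combes--Thomas bounds. All our results concern the averaged Green's function of the hierarchical model. We make no claim about the full lattice model or about localization.

\section{Renormalization group analysis: the flow of the effective potential}\label{sec:RG}

\subsection{The effective random potential}\label{sec:pot}

Let $\Im\mu<0$ and $v^{(0)}_x=\mu+\sqrt{2\lambda}\,\omega_x$, with $\omega_x$ independent standard Gaussians. Use $e^{-\lambda X^2}=\E e^{-i\sqrt{2\lambda}\omega X}$ in \eqref{gibbs}. The integral over $\zeta$ becomes an absolutely convergent Gaussian integral, and the bosonic and fermionic determinants cancel. This gives $\langle1\rangle_N=1$, the stated form of the two-point function, and
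\[
G_N=B\,(\E\K^{-1})\,B^T,\qquad\K=1+B^Tv^{(0)}B .
\]
The matrix $\E\K^{-1}$ is diagonal (Appendix \ref{app:sym}). Its entry at a block of scale $h$ will be denoted by $\Gamma_{h,N}$; formula \eqref{gamma} below shows that it does not depend on the block. It equals $i$ times the bosonic covariance of $\zeta_b$, so it extends to an entire function of $\mu$. Hence, for all $\mu$,
\begin{equation}\label{GGamma}
G_N(x,y)=\sum_{h=k}^{N-1}L^{-2h}A_{x_h}A_{y_h}\Gamma_{h,N}.
\end{equation}

We eliminate the variables $\zeta_b$ scale by scale. For a block with potentials $v_1,\dots,v_n$, let $S_\pm$ be the sum of the $v_y$ with $A_y=\pm1$, and let $S=S_++S_-$, $D=S_+-S_-$. The stationary value in $z$ of $z^2+\sum_yv_y(L^{-1}+A_yz)^2$ is
\begin{equation}\label{schur}
v'=L^{-2}\Big(S-\frac{D^2}{1+S}\Big).
\end{equation}
Iterating \eqref{schur} defines i.i.d.\ potentials $v^{(h)}$ on the sites of scale $h$. The Schur complement of $\K$ onto the scales $\ge h$ is the matrix $\K$ of the model with $N-h$ scales and potential $v^{(h)}$. At the stationary point one also has $v'=|z|^2+\sum_yv_y|L^{-1}+A_yz|^2$. Therefore, for $\delta\ge0$,
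\begin{equation}\label{diss}
\Im v_y\le-\delta\ \text{ for all }y\quad\Longrightarrow\quad\Im v'\le-L\delta .
\end{equation}

The determinant of $\K$ is the product of the pivots $1+S$ over all blocks. Fix a block $b$ of scale $h$, add $j$ to $\K_{bb}$, and differentiate $\log\det\K$ at $j=0$. We get
\begin{equation}\label{Kbb}
(\K^{-1})_{bb}=\frac1{1+S^{(h)}}+\sum_{l=h+1}^{N-1}\frac{\dot v^{(l)}}{1+S^{(l)}} .
\end{equation}
Here $S^{(l)}$ belongs to the block of scale $l$ lying above $b$, and $\dot v^{(l)}$ is the $j$-derivative of the potential at the site of scale $l$ lying above $b$.

\subsection{Rotation of the contour}

We encode these variables by $F_h(\tau)=\E e^{-\tau v^{(h)}}$ and $q_l(\tau)=\E\,\dot v^{(l)}e^{-\tau v^{(l)}}$, initially for $\tau\in i\mathbb R_+$. The dependence of $q_l$ on $h$ is left implicit.

For functions $f_\pm$ on a ray $\kappa\mathbb R_+$ and $\varphi\in\mathbb R^2$, set $w_\pm=\kappa\,(\varphi\pm z)\cdot(\varphi\pm z)$ and
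\begin{multline}\label{I}
I_\alpha[f_+,f_-](\kappa\,\varphi\cdot\varphi)=\frac{\kappa}{\pi\alpha}\int_{\mathbb R^2}dz\;e^{-\kappa|z|^2/\alpha}\\
\times\big\{f_+(w_+)f_-(w_-)-\alpha f_+'(w_+)f_-(w_-)-\alpha f_+(w_+)f'_-(w_-)\big\}.
\end{multline}
Whenever the integrals converge absolutely,
\begin{align}
I_\alpha[e^{-S_+w},e^{-S_-w}](w)&=\exp\Big(-w\Big(S-\frac{\alpha D^2}{1+\alpha S}\Big)\Big),\label{Iexp}\\
I_\alpha[f_+,f_-](0)&=f_+(0)f_-(0),\label{Izero}\\
I_\alpha[F_+,F_-](\tau)&=e^{-nm\tau}I_{\eps/(\alpha^{-1}+nm)}[f_+,f_-](\eps\tau),\label{Imass}
\end{align}
where in the last line $F_\pm(\tau)=e^{-nm\tau/2}f_\pm(\eps\tau)$ and $\eps>0$. Indeed, \eqref{Iexp} is a Gaussian integral. For \eqref{Izero}, which we use for decaying functions, the integrand at $\varphi=0$ is a total derivative in $|z|^2$. For \eqref{Imass}, use $w_++w_-=2\kappa(\varphi\cdot\varphi+|z|^2)$ and rescale $z$.

\begin{proposition}\label{prp:rot}
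Let $\mu\in\mathbb C$ and $\W=\{\pi/4<\arg\tau<3\pi/4\}$. On any ray $\kappa\mathbb R_+$, $\kappa\in\W$, define $F_0(\tau)=e^{\lambda\tau^2-\mu\tau}$ and
\begin{align}
F_{h+1}(\tau)&=I_1[F_h^{n/2},F_h^{n/2}](\tau/L^2),\label{recF}\\
\tau q_{h+1}(\tau)&=\partial_\alpha I_\alpha[F_h^{n/2},F_h^{n/2}](\tau/L^2)\big|_{\alpha=1},\label{recq0}\\
\tau q_{l+1}(\tau)&=I_1[\tau q_lF_l^{n/2-1},F_l^{n/2}](\tau/L^2),\qquad l>h.\label{recq}
\end{align}
These functions are holomorphic in $(\tau,\mu)\in\W\times\mathbb C$ and smooth up to $\tau=0$ along each ray. For every $\kappa\in\W$,
\begin{equation}\label{gamma}
\Gamma_{h,N}=\int_0^{\kappa\infty}e^{-\tau}F_h^n\,d\tau+\sum_{l=h+1}^{N-1}T_l,\qquad T_l=\int_0^{\kappa\infty}e^{-\tau}q_lF_l^{n-1}\,d\tau .
\end{equation}
If $\Im\mu\le0$, then $F_h(it)=\E e^{-itv^{(h)}}$ for $t\ge0$.
\end{proposition}

\begin{proof}
Consider the class of smooth functions on the ray all of whose derivatives decay faster than any exponential. It contains $F_0$, because $\Re\kappa^2<0$. For $f_\pm$ in this class, \eqref{I} is a smooth radial function of $\varphi$ whose derivatives decay faster than any Gaussian. A smooth radial function is a smooth function of $|\varphi|^2$, so the class is preserved. By \eqref{Izero}, the right sides of \eqref{recq0} and \eqref{recq} vanish at $0$ and can be divided by $\tau$.

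All bounds are locally uniform in $(\kappa,\mu)$, so the dependence on these parameters is holomorphic. Multiplying $\kappa$ by a positive number only reparametrizes the ray. Taking $|\varphi|=1$ and $\kappa=\tau$ thus gives holomorphic functions on $\W$. Likewise, the right side of \eqref{gamma} is holomorphic in $\kappa$ and independent of $|\kappa|$, hence constant in $\kappa$.

Now let $\kappa=i$ and $\Im\mu<0$. By \eqref{diss} the potentials have imaginary parts at most $\Im\mu$, and they and their $j$-derivatives are polynomially bounded in $\omega$. We may therefore average \eqref{Iexp} and differentiate in $j$ under the integrals. At the block $b$ one has $\alpha=1/(1+j)$. This shows that the probabilistic $F_h,q_l$ obey \eqref{recF}--\eqref{recq}. Inserting $(1+S)^{-1}=\int_0^{i\infty}e^{-\tau(1+S)}d\tau$ in \eqref{Kbb} gives \eqref{gamma}. Both sides of \eqref{gamma} are entire in $\mu$, so it holds for all $\mu$. For real $\mu$ the pivots are almost surely nonzero, and the last claim follows by dominated convergence.
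\end{proof}

From now on $\kappa=e^{i\pi/3}$. On this ray both the Gaussian weight and the interaction decay, so no oscillation has to be exploited.

\subsection{General integration step}

For $r>0$ set $a=r^2$ and $\D_r=\{\kappa t^2:|\Im t|<r\}$. This domain contains the ray and the disc $|w|<r^2$. For functions holomorphic on $\D_r$ we use the norms
\[
\|f\|=\sup_{\D_r}e^{a|w|}|f(w)|,\qquad|\rho|_*=\sup_{\D_r}e^{2a|w|}\frac{|\rho(w)|}{|w|^3}.
\]
If $|\gamma-1|\le1/10$ and $w=\kappa t^2\in\D_r$, then
\begin{equation}\label{gauss}
\Re(\gamma w^2)+3a|w|\le-\tfrac25|t|^4+5r|t|^3+3r^2|t|^2\le C_0r^4,
\end{equation}
with $C_0$ an absolute constant. Fix $r$ so small that $e^{nC_0r^4}<5/4$. Then, for $|\rho|_*$ small enough,
\begin{equation}\label{54}
\|e^{\gamma w^2}+\rho\|^n\le5/4 .
\end{equation}

The following lemma, proved in Appendix \ref{app:tech}, is the only estimate on \eqref{I} that we need.

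\begin{lemma}\label{lem:step}
Let $f_\pm$ be holomorphic on $\D_r$ with $|f_\pm(w)|\le(1+|w|)e^{-a'|w|}$, where $0\le a'\le na$. Let $|\alpha|\le1$ and $|\arg(\kappa/\alpha)|\le23\pi/48$. Then $I_\alpha[f_+,f_-]$ extends holomorphically to $\D_{3r/4}$, where for every $P\ge0$
\[
\Big|I_\alpha[f_+,f_-]-\sum_{j=0}^P\alpha^j\mathcal P_j[f_+,f_-]\Big|\le C_P|\alpha|^{P+1}(1+|w|)^2e^{-2a'|w|}.
\]
The $\mathcal P_j$ are fixed bilinear differential operators with polynomial coefficients, and $\mathcal P_0[f_+,f_-]=f_+f_-$.
\end{lemma}

Define the running chemical potential $m_h=-F_h'(0)$. It is an entire function of $\mu$, and $m_0=\mu$. Set
\[
\eps_h=\sqrt{\lambda L^{-h}},\qquad\alpha_h=\frac{\eps_h}{1+nm_h},
\]
\[
\M=\Big\{|m|\le\frac1{10n}\Big\}\cup\Big\{-\frac{19\pi}{24}\le\arg m\le\frac\pi{24}\Big\}.
\]
On $\M$, the quantity $|1+nm|$ is comparable to $1+|m|$. If $m_h\in\M$, then $|\alpha_h|\le C\eps_h$ and $|\arg(\kappa/\alpha_h)|\le11\pi/24$.

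\begin{theorem}[Effective potential flow]\label{thm:flow}
Let $\lambda$ be small and $m_0,\dots,m_{h-1}\in\M$. Then
\[
F_h(\tau)=e^{-m_h\tau}f_h(\eps_h\tau),\qquad f_h(w)=e^{\gamma_hw^2}+\rho_h(w),
\]
where $f_h$ is holomorphic on $\D_r$, $|\gamma_h-1|\le C\eps_0$ and $|\rho_h|_*\le C\eps_h$. For $h\ge1$,
\begin{equation}\label{mflow}
|m_h-Lm_{h-1}|\le C\eps_h^2 .
\end{equation}
\end{theorem}

\begin{proof}
We have $f_0=e^{w^2}$. Assume the claim on scale $h$ and let $m_h\in\M$. The constants in this step depend only on \eqref{gauss} and \eqref{54}. By \eqref{recF} and \eqref{Imass},
\[
F_{h+1}(\tau)=e^{-Lm_h\tau}\hat f(\eps_{h+1}\tau),\qquad\hat f(w)=I_{\alpha_h}[f_h^{n/2},f_h^{n/2}](w/\sqrt n).
\]
Since $n^{-1/4}<3/4$, Lemma \ref{lem:step} with $a'=na/2$ gives, on all of $\D_r$,
\[
|\hat f(w)-f_h(w/\sqrt n)^n|\le C\eps_h(1+|w|)^2e^{-\sqrt n\,a|w|}.
\]
By \eqref{Izero}, $\hat f(0)=1$. By Cauchy's estimate, $\beta_h=-\hat f'(0)$ is $O(\eps_h)$. Thus $m_{h+1}=Lm_h+\eps_{h+1}\beta_h$, which proves \eqref{mflow}, and $f_{h+1}=e^{\beta_hw}\hat f$. As $\sqrt n>5/2$, for small $\lambda$ we obtain
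\[
|f_{h+1}(w)-f_h(w/\sqrt n)^n|\le C\eps_he^{-2a|w|}.
\]
In particular $\gamma_{h+1}:=f_{h+1}''(0)/2=\gamma_h+O(\eps_h)$. Write
\begin{align*}
\rho_{h+1}(w)={}&\big[f_h(w/\sqrt n)^n-e^{\gamma_hw^2}\big]\\
&+\big[f_{h+1}(w)-f_h(w/\sqrt n)^n+e^{\gamma_hw^2}-e^{\gamma_{h+1}w^2}\big].
\end{align*}
The second bracket is $O(\eps_he^{-2a|w|})$ and vanishes to third order at $0$. By the maximum principle its $|\cdot|_*$ norm is $O(\eps_h)$. The first bracket is a difference of $n$-th powers, so by \eqref{54} it is at most
\[
\tfrac54\,n\,|\rho_h|_*\,|w/\sqrt n|^3\,e^{-a|w|(n+1)/\sqrt n}\le\tfrac54n^{-1/2}|\rho_h|_*|w|^3e^{-2a|w|}.
\]
Therefore $|\rho_{h+1}|_*\le\frac58L^{-1/2}|\rho_h|_*+C\eps_h$. Since $\eps_{h+1}=L^{-1/2}\eps_h$, the induction closes.
\end{proof}

By the identity theorem, this representation of $F_h$ is valid throughout $\W\cap\{|\tau|<r^2/\eps_h\}$, and in particular on the imaginary axis near $0$. The remaining parameter is tuned in Appendix \ref{app:mu}, with the following outcome.

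\begin{proposition}\label{prp:mu}
Let $c_0=1/(40n)$. For small $\lambda$ there is $\mu_*=O(\lambda)$ such that:
\begin{itemize}
\item[(i)] If $L^h|\mu-\mu_*|\le c_0$, then $|m_j|\le4c_0$ for all $j\le h$, and
\begin{equation}\label{mlin}
m_h=L^h(\mu-\mu_*)(1+O(\lambda))+O(\eps_h^2).
\end{equation}
If $\mu\ne\mu_*$ and $h_0$ is the largest such $h$, then $m_{h_0}=L^{h_0}(\mu-\mu_*)(1+O(\lambda))$.
\item[(ii)] If $-3\pi/4\le\arg(\mu-\mu_*)\le0$, then $m_h\in\M$ and $m_h=L^h\Delta+O(\eps_h^2)$ for all $h$, with $\Delta=(\mu-\mu_*)(1+O(\lambda))$.
\end{itemize}
\end{proposition}

\section{Proof of Theorem \ref{thm:main}}\label{sec:2pt}

\subsection{Iterative integration of the observable}

Fix $h$, assume that the running chemical potentials lie in $\M$, and write $q_l(\tau)=e^{-m_l\tau}p_l(\eps_l\tau)$. By \eqref{Imass}, the recursions \eqref{recq0} and \eqref{recq} become
\begin{align*}
p_{h+1}(w)&=L^{-1/2}\alpha_h^2\,\frac{e^{\beta_hw}}w\,\partial_\alpha I_\alpha[f_h^{n/2},f_h^{n/2}](w/\sqrt n)\big|_{\alpha=\alpha_h},\\
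p_{l+1}(w)&=L^{-1/2}\,\frac{e^{\beta_lw}}w\,I_{\alpha_l}[wp_lf_l^{n/2-1},f_l^{n/2}](w/\sqrt n).
\end{align*}
Apply Lemma \ref{lem:step} with $P=0$. In the first line, use also Cauchy's estimate in $\alpha$ on a disc of radius $c|\alpha_h|$. The division by $w$ costs only a constant, by \eqref{Izero} and the maximum principle. The second line equals $L^{-2}e^{\beta_lw}(p_lf_l^{n-1})(w/\sqrt n)$ up to an error of norm $O(\eps_l\|p_l\|)$. With \eqref{54}, we get
\begin{equation}\label{pbounds}
\begin{gathered}
\|p_{h+1}\|\le C\eps_h^2,\qquad\|p_{l+1}\|\le\tfrac43L^{-2}\|p_l\|,\\
p_{l+1}(0)=L^{-2}p_l(0)+O(\eps_l\|p_l\|).
\end{gathered}
\end{equation}
On the ray we have $|f_h^n-1|\le C|w|^2$ and $\Re[\kappa(1+nm_l)]\ge c|1+nm_l|$. Hence
\begin{equation}\label{terms}
\int_0^{\kappa\infty}e^{-\tau}F_h^n\,d\tau=\frac{1+O(\eps_h^2)}{1+nm_h},\qquad|T_l|\le\frac{C\|p_l\|}{|1+nm_l|}.
\end{equation}

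\head{Proof of item (iii).} By Proposition \ref{prp:mu}(ii), $|1+nm_l|$ is comparable to $1+L^l|\Delta|$, which increases with $l$. So \eqref{gamma}, \eqref{pbounds} and \eqref{terms} give $\Gamma_{h,N}=(1+O(\eps_h^2))/(1+L^{h+3}\Delta)$. Insert this in \eqref{GGamma}.

\head{Proof of item (ii).} Let $0<|\mu-\mu_*|\le c_0$, and take $N=h_0+1$ and $d=L^{N-1}$. Then $|\EE_N|=|\Gamma_{h_0,N}-1|$, and $\Gamma_{h_0,N}=(1+O(\lambda))/(1+nm_{h_0})$ with $c_0/(2L)\le|m_{h_0}|\le4c_0$. So $|\EE_N|$ is bounded below by a positive constant. That $\mu_*$ itself satisfies the bound follows from item (i), which we prove next.

\subsection{Expansion in moments}

On scale $l$ set $M_k=(-1)^kF_l^{(k)}(0)$ and $Q_k=(-1)^kq_l^{(k)}(0)$. Define a formal expectation on polynomials in $v_1,\dots,v_n$ by linearity and
\[
\fe{\textstyle\prod_yv_y^{k_y}}=\prod_yM_{k_y},\qquad\fe{\dot v\textstyle\prod_yv_y^{k_y}}=Q_{k_1}\prod_{y>1}M_{k_y}.
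\]
For a function analytic at $0$, $\fe{\cdot}_P$ denotes the formal expectation of its Taylor polynomial of degree $P$. A prime on a moment or a cumulant refers to the next scale. The following lemma is proved in Appendix \ref{app:tech}.

\begin{lemma}\label{lem:mom}
Suppose that $m_0,\dots,m_l\in\M$ and $|m_l|\le a\eps_l/2$. Then $M_k=O(\eps_l^k)$ and $Q_k=O(\eps_l^k\|p_l\|)$. Up to errors $O(\eps_l^{P+1})$,
\[
M_k'=\fe{(v')^k}_P,\qquad\int_0^{\kappa\infty}e^{-\tau}F_l^n\,d\tau=\fe{(1+S)^{-1}}_P,
\]
and $Q'_k=\fe{L^{-2}D^2(1+S)^{-2}(v')^k}_P$ if $l=h$. If $l>h$, then up to errors $O(\eps_l^{P+1}\|p_l\|)$,
\[
Q_k'=\fe{\dot v\,(v')^k\,\partial_{v_1}v'}_P,\qquad T_l=\fe{\dot v\,(1+S)^{-1}}_P .
\]
The constants may depend on $k$ and $P$.
\end{lemma}

\subsection{The critical trajectory}

Let $\mu=\mu_*$. Denote by $m,s,u$ the first three cumulants on scale $h$, defined by the Taylor series of $\log F_h(-\tau)$, and put $\eps=\eps_h$. By Theorem \ref{thm:flow} and \eqref{mlin}, $m$ and $s$ are $O(\eps^2)$, $u$ is $O(\eps^4)$, and the fourth cumulant is $O(\eps^5)$. Writing $\simeq$ for equality up to $O(\eps^5)$, we have
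\begin{gather*}
\fe S=nm,\quad\fe{S^2}=ns+n^2m^2,\quad\fe{S^3}\simeq nu+3n^2ms,\quad\fe{S^4}\simeq\fe{D^4}\simeq3n^2s^2,\\
\fe{D^2}=ns,\qquad\fe{D^2S}=nu+n^2ms,\qquad\fe{D^2S^2}\simeq n^2s^2 .
\end{gather*}
Apply Lemma \ref{lem:mom} with $P=4$ to $L^2v'=S-D^2+D^2S-D^2S^2+\cdots$. For the third cumulant it gives
\[
L^6u'\simeq\fe{S^3}-3\fe{D^2S^2}-3ns(nm-ns)\simeq nu .
\]
Since $u_0=0$ and $L^{-3}<L^{-5/2}$, it follows that $u=O(\eps^5)$ on all scales. For the first two cumulants we then find
\begin{equation}\label{sm}
s'\simeq L^{-1}s+4L^2s^2,\qquad m'\simeq Lm-Ls+L^4(ms-s^2).
\end{equation}
As $s_0=2\lambda$, the first equation gives $s_h=2\eps_h^2(1+O(\lambda))$.

Set $\bar g=1+g=L^2g$ and $\nu=3n^2g/(n-1)$. A bounded sequence with $X_{h+1}=LX_h+O(\eps_h^j)$ satisfies $X_h=O(\eps_h^j)$, as one sees by solving backwards. By \eqref{sm} this applies first to $X=m-\bar gs$ with $j=4$, and then to $X=m-\bar gs-\nu s^2$ with $j=5$. Thus
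\begin{equation}\label{mcrit}
m\simeq\bar gs+\nu s^2 .
\end{equation}
At $h=0$ this gives the stated expansion of $\mu_*$. Using \eqref{mcrit}, the first term of \eqref{gamma} is
\begin{equation}\label{first}
\fe{(1+S)^{-1}}_4\simeq1-ngs-n\nu s^2+n^2s^2(1-g+g^2).
\end{equation}

The sum of the $T_l$ almost telescopes. For $l>h$, let $\Psi_l=\bar gQ_0-\bar g^2Q_1+\bar g^3Q_2$, evaluated on scale $l$. We claim that
\begin{equation}\label{tele}
T_l+\Psi_{l+1}=\Psi_l+O(\eps_l^3\|p_l\|).
\end{equation}
By Lemma \ref{lem:mom}, up to this error the left side is $\fe{\dot vR}_2$, where
\[
R=\partial_{v_1}\log\big[(1+S)(1+\bar gv')\big]=\partial_{v_1}\log\big[1+\bar gS+4gS_+S_-\big].
\]
To second order, $R$ is a sum of three kinds of terms.
\begin{itemize}
\item The terms involving no variable other than $v_1$ are $\bar g-\bar g^2v_1+\bar g^3v_1^2$. They give $\Psi_l$.
\item The terms involving a single $v_y$, $y\ne1$, are $-(g+A_1A_y)^2(v_y-\bar gv_y^2)$. Their formal expectation is $O(\eps_l^4)$, by \eqref{mcrit}.
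\item The products $v_yv_z$, $y\ne z$, give a factor $m_l=O(\eps_l^2)$ and a further factor $O(\eps_l)$.
\end{itemize}
This proves \eqref{tele}. With \eqref{pbounds} we obtain $\sum_{l=h+1}^{N-1}T_l\simeq\Psi_{h+1}-\Psi_N$.

On scale $h+1$, Lemma \ref{lem:mom} and \eqref{mcrit} give
\[
L^2Q_0\simeq ns+n^2s^2(1-2g),\qquad L^4Q_1\simeq n^2s^2(g-4),\qquad L^6Q_2\simeq n^2s^2 .
\]
Therefore
\begin{equation}\label{second}
\Psi_{h+1}\simeq ngs+n^2s^2(g+2g^2).
\end{equation}
Finally, $\Psi_N=\bar gp_N(0)+O(\eps_N\|p_N\|)$. Iterating \eqref{pbounds} and using $\frac43L^{-1/2}<1$, we get
\begin{equation}\label{third}
\Psi_N=L^{-2(N-h-1)}\big(ngs+O(\eps^3)\big).
\end{equation}

\subsection{Conclusion}

The terms linear in $s$ cancel between \eqref{first} and \eqref{second}. Together with \eqref{third}, this leaves
\[
\Gamma_{h,N}=1+a_L\eps_h^4\big(1+O(\lambda^{1/2})\big)-2ng\,\eps_h^2L^{-2(N-h-1)}\big(1+O(\lambda^{1/2})\big).
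\]
The limit $N\to\infty$ exists, because the $T_l$ do not depend on $N$ and are summable. By \eqref{defE} and \eqref{GGamma},
\[
\EE_N(x,y)=\sum_{h=k}^{N-1}L^{-2(h-k)}A_{x_h}A_{y_h}(\Gamma_{h,N}-1),
\]
and $A_{x_h}A_{y_h}=1$ for $h>k$. Summing the geometric series gives \eqref{main1}--\eqref{main3}. The bracket defining $a_L$ equals $4/21$ for $L=2$, and it is positive for $L\ge4$ because then $g\le1/15$. This completes the proof of Theorem \ref{thm:main}.\qed

\section{Proof of Theorem \ref{thm:real}}\label{sec:real}

For real $\mu$, the pivot $1+S$ in \eqref{schur} can be arbitrarily small. These resonances produce heavy tails. The next lemma, proved in Appendix \ref{app:tech}, shows that they produce an exact Cauchy component.

\begin{lemma}\label{lem:cauchy}
Let $X,Y$ be independent real Gaussians of variance $1$ and means $\xi,0$. Then $W=X-Y^2/X$ has the law of the sum of a real random variable and an independent centered Cauchy variable of scale $c(1+|\xi|)^{-5}e^{-\xi^2/2}$. Here $c>0$ is an absolute constant.
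\end{lemma}

On scale $0$, the variables $1+S$ and $D$ are independent Gaussians of variance $2n\lambda$. Thus $v^{(1)}=L^{-2}(\sqrt{2n\lambda}\,W-1)$, with $\xi$ as in \eqref{eta}. Consequently $v^{(1)}$ has the law of a real variable $\tilde v$ plus an independent Cauchy variable of scale $L\eta$.

Let $b$ have scale $h\ge1$. Then $(\K^{-1})_{bb}=\Theta(v^{(1)})$, where $\Theta$ is the corresponding matrix element in the model with $N-1$ scales. It is holomorphic when all its arguments lie in the lower half-plane. We claim that
\begin{equation}\label{theta}
|\Theta(v)|\le\frac1{\delta L^{h+2}}\qquad\text{if }\Im v_x\le-\delta<0\text{ for all }x.
\end{equation}
Indeed, in that model let $\K U=e_b$, so that $U_b=\Theta(v)$. By orthogonality of the columns of $B$,
\[
\delta L^{h+2}|U_b|^2\le\delta|BU|^2\le|\langle U,\K U\rangle|=|U_b|.
\]

Next, consider $\E\,\Theta(v^{(1)}-i\delta)$ for $\Im\mu<0$ and $\delta\ge0$, and shift every Gaussian contour by $\omega_x\to\omega_x-i$. By \eqref{diss} and \eqref{theta}, the shifted integral is jointly continuous on $\Im\mu\le0$, $\delta\ge0$. For $\delta>0$ the unshifted integral is also continuous up to real $\mu$, by dominated convergence. Hence, for real $\mu$,
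\[
\Gamma_{h,N}=\lim_{\delta\to0^+}\E\,\Theta(v^{(1)}-i\delta)=\lim_{\delta\to0^+}\E\,\Theta(\tilde v-i\delta-iL\eta).
\]
The second equality is the Poisson formula for bounded holomorphic functions, applied in each variable. By \eqref{theta}, $|\Gamma_{h,N}|\le\eta^{-1}L^{-h-3}$. Summing in \eqref{GGamma} proves Theorem \ref{thm:real}.\qed

\medskip
The same use of the Poisson formula for $e^{-itv^{(h)}}$, together with \eqref{diss}, gives
\begin{equation}\label{Fdecay}
|F_h(it)|\le e^{-\eta L^ht}\qquad(\mu\in\mathbb R,\ h\ge1,\ t\ge0).
\end{equation}

\section{Proof of Theorem \ref{thm:im}}\label{sec:im}

In this section $\mu=\Re\mu_*$, so all the potentials are real random variables. We write $y=\Im\mu_*$, so that $y=O(\lambda)$ and $\mu-\mu_*=-iy$.

\subsection{Lower bound}

Since $|F_h(it)|=1+t\Im m_h+O(t^2)$ as $t\to0^+$, \eqref{Fdecay} gives $\Im m_h\le-\eta L^h$ for $h\ge1$. If $y=0$, this contradicts \eqref{mlin} for large $h$. So $y\ne0$, and $h_0\ge1$ for small $\lambda$. Proposition \ref{prp:mu}(i) gives $\Im m_{h_0}=-yL^{h_0}(1+O(\lambda))$, whence $y\ge\eta/2$. As $\mu=O(\lambda)$, we have $\xi^2/2=1/(4n\lambda)+O(1)$. Therefore $y\ge c\lambda^3e^{-1/(4n\lambda)}$.

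\subsection{The probability of a resonance}

For the upper bound we must show that no resonance involving several scales is exponentially more likely than that of a single block. This rests on the following sharp inequality, proved in Appendix \ref{app:tech}.

\begin{lemma}\label{lem:quartic}
For every number of scales and all real $\zeta$, $\|B\zeta\|_4^4\le n\|\zeta\|_2^4$.
\end{lemma}

Let $h_*$ be the largest $h$ with $L^hy\le a\eps_h/4$. Since $y=O(\lambda)$, $h_*\to\infty$ as $\lambda\to0$. By \eqref{mlin}, for small $\lambda$,
\begin{equation}\label{hstar}
|m_h|\le a\eps_h/2\quad(h\le h_*),\qquad|\Im m_{h_*}|\ge\tfrac12L^{h_*}y .
\end{equation}
Fix $0<\vartheta<1/10$. From here on, the constants and the threshold for $\lambda$ may depend on $\vartheta$. Set
\[
h_2=\Big\lfloor\frac{\vartheta}{4n\lambda\log n}\Big\rfloor,\qquad h_1=\min(h_*,h_2).
\]

\begin{proposition}\label{prp:ld}
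For small $\lambda$, $\ \PP(|v^{(h_1)}|>1)\le Ce^{-(1-5\vartheta)/(4n\lambda)}$.
\end{proposition}

\begin{proof}
We compare $v^{(h)}$ with a Lipschitz function $\hat v^{(h)}$ of the bare potential $v=v^{(0)}$.

\head{The first scales.} Let $j$ be a large integer, independent of $\lambda$, to be fixed below. The potential $v^{(j)}$ depends on $n^j$ bare variables. It is the stationary value in $\zeta$ of
\[
\|\zeta\|_2^2+\sum_xv_x\Phi_x^2,\qquad\Phi_x=L^{-j}+(B\zeta)_x .
\]
Consider the ball $\|v\|_2\le(1-\vartheta)/\sqrt n$. On it, Lemma \ref{lem:quartic} and the Cauchy--Schwarz inequality give $\K\ge\vartheta$, so $v^{(j)}$ is smooth there. At the stationary point $\zeta=-B^Tv\Phi$, and hence
\[
\|\zeta\|_2^2\le\|B\zeta\|_4\|v\|_2\|\Phi\|_4\le(1-\vartheta)n^{-1/4}\|\zeta\|_2\|\Phi\|_4 .
\]
The constant function $L^{-j}$ has $\ell^4$ norm $L^{-j/4}$. It follows that $\|\Phi\|_4\le L^{-j/4}+(1-\vartheta)\|\Phi\|_4$. Since $\partial v^{(j)}/\partial v_x=\Phi_x^2$, the function $v^{(j)}$ is Lipschitz on the ball, with constant $\mathcal L=\vartheta^{-2}L^{-j/2}$.

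Let $\hat v^{(j)}$ be its composition with the nearest point projection onto the ball. The dimension is fixed and $\mu=O(\lambda)$, so the Gaussian tail bound gives, for small $\lambda$,
\[
\pi_j\le e^{-(1-2\vartheta)^2/(4n\lambda)},\qquad\text{where }\pi_h:=\PP(\hat v^{(h)}\ne v^{(h)}).
\]

\head{The later scales.} The gradient of \eqref{schur} at the origin has Euclidean norm $L^{-1/2}<1$. Choose $t_0\in(0,1)$ such that \eqref{schur} is $1$-Lipschitz on $[-t_0,t_0]^n$. For $h\ge j$, define $\hat v^{(h+1)}$ by projecting the $n$ variables $\hat v^{(h)}$ onto this cube and applying \eqref{schur}. These $n$ variables depend on disjoint sets of bare variables. So every $\hat v^{(h)}$ is $\mathcal L$-Lipschitz.

A $K$-Lipschitz function of independent standard Gaussians deviates from its median by more than $t$ with probability at most $2e^{-t^2/(2K^2)}$ \cite{Le}. We fix $j$ so large that this gives
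\[
\PP\big(|\hat v^{(h)}-\operatorname{med}\hat v^{(h)}|>t_0/2\big)\le2e^{-t_0^2/(16\lambda\mathcal L^2)}\le2e^{-1/\lambda}.
\]
For $h\le h_*$, Theorem \ref{thm:flow} and \eqref{hstar} give $|1-F_h(it)|\le C\eps_h$ on $0\le t\le4/t_0$. The truncation inequality
\[
\PP(|X|>2/T)\le\frac1T\int_{-T}^T\big(1-\Re\E e^{-itX}\big)\,dt
\]
then yields $\PP(|v^{(h)}|>t_0/2)\le C\eps_h<1/4$. So, as long as $\pi_h\le1/4$, the median of $\hat v^{(h)}$ lies in $[-t_0/2,t_0/2]$, and
\[
\PP(|\hat v^{(h)}|>t_0)\le2e^{-1/\lambda},\qquad\pi_{h+1}\le n\big(\pi_h+2e^{-1/\lambda}\big).
\]
By induction, for $j\le h\le h_1$,
\[
\pi_h\le Cn^he^{-(1-2\vartheta)^2/(4n\lambda)}\le Ce^{-(1-5\vartheta)/(4n\lambda)} ,
\]
which is indeed below $1/4$. Since $h_1\ge j$ for small $\lambda$, the proposition follows.
\end{proof}

\subsection{Upper bound}

Fix an integer $P\ge6/\vartheta$, and let $J_h=(\Im M_1,\dots,\Im M_P)$ on scale $h$.

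\head{Scale $h_1$.} Consider, for $0\le t\le1$,
\[
U(t)=F_{h_1}(it)-\E\big[e^{-itv^{(h_1)}};\,|v^{(h_1)}|\le1\big].
\]
We have $|U|\le\PP(|v^{(h_1)}|>1)$. By Theorem \ref{thm:flow}, $F_{h_1}$ extends holomorphically to $|\tau|\le2$ with a uniform bound, so $|U^{(q)}|\le C_q$ for every $q$. We use the Landau--Kolmogorov inequality on $[0,1]$,
\[
\|U^{(k)}\|_\infty\le C\big(\|U\|_\infty+\|U\|_\infty^{1-k/q}\|U^{(q)}\|_\infty^{k/q}\big),
\]
with $q\ge P/\vartheta$ and $k\le P$. The moments of the truncated variable are real, so $|\Im M_k|\le|U^{(k)}(0)|$. By Proposition \ref{prp:ld},
\begin{equation}\label{J1}
|J_{h_1}|\le Ce^{-(1-6\vartheta)/(4n\lambda)} .
\end{equation}

\head{Scales from $h_1$ to $h_*$.} By Lemma \ref{lem:mom} and \eqref{hstar}, the moments $(M_1,\dots,M_P)$ evolve by a polynomial map with real coefficients, up to an error $O(\eps_h^{P+1})$. The linear part $\mathcal T$ of this map comes from the monomials in a single variable. Its $k$-th component is
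\[
n\,\fe{\big(L^{-2}v_1/(1+v_1)\big)^k}_P .
\]
So $\mathcal T$ is triangular, with distinct eigenvalues $L^{3-2k}$, $1\le k\le P$. Choose a norm in which $\|\mathcal T\|=L$. The moments are $O(\eps_h)$, so taking imaginary parts gives
\[
|J_{h+1}|\le(L+C\eps_h)|J_h|+C\eps_h^{P+1},\qquad h_1\le h<h_* .
\]
If this range is not empty, then $h_1=h_2$. Moreover $\eps_{h_2}\le Ce^{-\vartheta/(24n\lambda)}$, so that $\eps_{h_2}^{P+1}\le Ce^{-1/(4n\lambda)}$. Since $M_1=m_h$, iterating and using \eqref{hstar} and \eqref{J1} gives
\[
y\le CL^{-h_*}|J_{h_*}|\le C\big(|J_{h_1}|+\eps_{h_2}^{P+1}\big)\le Ce^{-(1-6\vartheta)/(4n\lambda)} .
\]
As $\vartheta>0$ is arbitrarily small, this and the lower bound prove Theorem \ref{thm:im}.\qed

\appendix

\section{Tuning of the chemical potential}\label{app:mu}

We prove Proposition \ref{prp:mu} by constructing nested discs $\mathbb D_h=\{|\mu-\mu_h|\le2c_0L^{-h}\}$, with $m_h(\mu_h)=0$, on which
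\[
L^{-h}\partial_\mu m_h=1+O(\lambda),\qquad|m_h|\le4c_0 .
\]
Start with $\mu_0=0$, and suppose that $\mathbb D_0,\dots,\mathbb D_h$ are given, each inside the concentric disc of $3/4$ times the radius of its predecessor. By \eqref{mflow}, $b_j=m_{j+1}-Lm_j$ is $O(\lambda L^{-j})$ on $\mathbb D_j$. By Cauchy's estimate, $\partial_\mu b_j=O(\lambda)$ on the concentric disc of $3/4$ times the radius.

On $\mathbb D_h$ we have
\[
L^{-h-1}m_{h+1}=(\mu-\mu_h)(1+O(\lambda))+O(\lambda L^{-2h}).
\]
By Rouch\'e's theorem, $m_{h+1}$ has a zero $\mu_{h+1}=\mu_h+O(\lambda L^{-2h})$. Since $L\ge2$, the disc $\mathbb D_{h+1}$ is nested as required. On it,
\[
L^{-h-1}\partial_\mu m_{h+1}=1+\sum_{j\le h}L^{-j-1}\partial_\mu b_j=1+O(\lambda),
\]
with a constant independent of $h$. This also gives $|m_{h+1}|\le4c_0$, and closes the induction.

The limit $\mu_*=\lim\mu_h$ satisfies $\mu_*-\mu_h=O(\lambda L^{-2h})$, which proves \eqref{mlin}. At $h=h_0$ we have $L^{h_0}|\mu-\mu_*|>c_0/L$, so the additive error can be absorbed in the relative one. This proves (i).

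For (ii), set $h_0=0$ if $|\mu-\mu_*|>c_0$. The relation $m_{h_0}=L^{h_0}(\mu-\mu_*)(1+O(\lambda))$ then holds in all cases. As long as the flow stays in $\M$, \eqref{mflow} gives, for $h\ge h_0$,
\[
L^{-h}m_h=L^{-h_0}\big(m_{h_0}+O(\lambda)\big)=(\mu-\mu_*)(1+O(\lambda)).
\]
For small $\lambda$ this point lies in the sector contained in $\M$, so the flow never leaves $\M$. Summing \eqref{mflow} shows that $\Delta=\lim L^{-h}m_h$ exists and has the stated properties.\qed

\section{Proofs of the technical lemmas}\label{app:tech}

\subsection{Proof of Lemma \ref{lem:step}}

Take $\varphi=(t,0)$ with $|\Im t|<3r/4$, and let $w=\kappa t^2$. For $Z\in\mathbb C^2$,
\[
\big(\Im\sqrt{Z\cdot Z}\big)^2=\tfrac12\big(|Z\cdot Z|-\Re(Z\cdot Z)\big)\le|\Im Z|^2 .
\]
So for $z\in\mathbb C^2$ with $|\Im z|<r/8$, the points $w_\pm$ lie in $\D_{7r/8}$. This set has distance at least $(r/8)^2$ from the complement of $\D_r$. On it, $f'_\pm$ obey the same bounds as $f_\pm$, up to a constant. Also,
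\[
|w_+|+|w_-|\ge2\Re(t^2+z\cdot z)\ge2|w|-C .
\]
By Cauchy's estimates, each $z$-derivative of the three products in \eqref{I} is therefore bounded, for real $z$, by a constant times $(1+|z|)^4(1+|w|)^2e^{-2a'|w|}$.

The integral is holomorphic and even in $t$, hence holomorphic in $w$. Expand the products in $z$ to order $2P+1$. The weight $\frac\kappa{\pi\alpha}e^{-\kappa|z|^2/\alpha}$ has integral $1$. Its odd moments vanish, its moments of order $2j$ are fixed multiples of $\alpha^j$, and its absolute moments of order $j$ are $O(|\alpha|^{j/2})$. Collecting the powers of $\alpha$ proves the lemma.\qed

\subsection{Proof of Lemma \ref{lem:mom}}

Write $\eps=\eps_l$. The hypothesis on $m_l$ implies that $F_l(\tau)=\tilde f(\eps\tau)$ and $q_l(\tau)=\tilde p(\eps\tau)$, with $|\tilde f|\le C$ and $|\tilde p|\le\|p_l\|$ on $\D_r$. Cauchy's estimates give the bounds on $M_k$ and $Q_k$. Taylor expanding $\tilde f^n$ and $\tilde p\tilde f^{n-1}$ along the ray, and using $\int\tau^ke^{-\tau}d\tau=k!$, gives the formulas for the two integrals.

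By \eqref{Imass} with $m=0$,
\[
F_{l+1}(\tau)=I_\eps[\tilde f^{n/2},\tilde f^{n/2}](\eps\tau/L^2).
\]
Apply Lemma \ref{lem:step} with $a'=0$, and differentiate at $\tau=0$. The $k$-th derivative at $0$ of $\mathcal P_j[f_+,f_-]$ is a fixed bilinear form in finitely many derivatives of $f_\pm$ at $0$. Such a form is determined by its values on $f_\pm=e^{-S_\pm w}$ with $\kappa S_\pm>0$, and these functions are bounded on $\D_r$. By \eqref{Iexp}, the value on them is $(-1)^k$ times the coefficient of $\alpha^j$ in
\[
\Big(S-\frac{\alpha D^2}{1+\alpha S}\Big)^k .
\]
This coefficient is the homogeneous part of degree $k+j$ of $(L^2v')^k$. By the Leibniz rule, the derivatives of $F_l^{n/2}$ at $0$ are, up to sign, the formal moments of $S_\pm$. This proves the formula for $M_k'$.

For $l=h$, apply $\alpha\partial_\alpha$ to the same expansion; Cauchy's estimate in $\alpha$ controls the error. For $l>h$, replace one factor $F_l$ by $\tau q_l$. The moments of this function are $-kQ_{k-1}$, so it represents the functional $R\mapsto-\fe{\dot v\,\partial_{v_1}R}$. In both cases, comparing the moments of order $k+1$ gives the formula for $Q'_k$. We may expand to any order, and the monomials of degree above $P$ are absorbed in the error.\qed

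\subsection{Proof of Lemma \ref{lem:cauchy}}

Let $\theta=(1+|\xi|)^{-1}$. For fixed $Y\ne0$ and $z\in\mathbb R$, the equation $X-Y^2/X=z$ has two real roots, with product $-Y^2$. The root of smaller modulus satisfies $|X|\le|Y|$ and
\[
\Big|\frac{dX}{dz}\Big|=\frac{|X|}{\sqrt{z^2+4Y^2}}\ge\frac{Y^2}{z^2+4Y^2}.
\]
Restrict to $\theta/2\le|Y|\le\theta$, an event of probability at least $c\theta$. The density of $X$ on $[-\theta,\theta]$ is at least $ce^{-\xi^2/2}$. So the density of $W$ satisfies
\begin{equation}\label{plow}
\varrho(z)\ge\frac{c\,\theta^3e^{-\xi^2/2}}{1+z^2}.
\end{equation}

Let $\chi(t)=\E e^{-itW}$. For $t\ge0$ the integrand is bounded and holomorphic in $\Im X<0$, so we may shift the $X$ contour to $\Im X=-1$. There $\Im W\le-1$ and $|W|\le|X|+Y^2$. Hence $|\chi^{(k)}(t)|\le C\theta^{-k}e^{-t}$ for $k\le2$.

For $0<\delta\le1/2$, put $\chi_\delta(t)=(e^{\delta t}-1)\chi(t)$. Then $\chi_\delta(0)=0$ and $\chi_\delta'(0)=\delta$, and the $L^1(\mathbb R_+)$ norms of $\chi_\delta$ and $\chi_\delta''$ are at most $C\delta\theta^{-2}$. The inverse Fourier transform $\tilde\varrho$ of $e^{\delta|t|}\chi(t)$ is real. Two integrations by parts give
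\[
|\tilde\varrho(z)-\varrho(z)|=\frac1\pi\Big|\Re\int_0^\infty e^{itz}\chi_\delta(t)\,dt\Big|\le\frac{C\delta\theta^{-2}}{1+z^2}.
\]
By \eqref{plow}, $\tilde\varrho\ge0$ if $\delta=c'\theta^5e^{-\xi^2/2}$ with $c'$ small. It is integrable, with integral $\chi(0)=1$. So $\chi(t)$ is $e^{-\delta|t|}$ times the Fourier transform of a probability density.\qed

\subsection{Proof of Lemma \ref{lem:quartic}}

Let $K_L=2n(1-L^{-2})$. We prove by induction on the number $j$ of scales that, for all real $t$,
\[
\sum_x\big(L^{-j}t+(B\zeta)_x\big)^4\le t^4+K_Lt^2\|\zeta\|_2^2+n\|\zeta\|_2^4 .
\]
The lemma is the case $t=0$, and the claim is trivial for $j=0$.

With $j+1$ scales, let $z$ be the variable of the top block. Let $R_y$ be the squared norm of the variables below its $y$-th site, and let $R=\sum_yR_y$. With $t_y=t/L+A_yz$, the induction hypothesis bounds the left side by $\sum_y(t_y^4+K_Lt_y^2R_y+nR_y^2)$. Since $L^2\ge4$, we have $6n/L^2\le K_L$, and so
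\[
\sum_yt_y^4=n\Big(\frac{t^4}{L^4}+\frac{6t^2z^2}{L^2}+z^4\Big)\le t^4+K_Lt^2z^2+nz^4 .
\]
By the Cauchy--Schwarz inequality, $t_y^2\le t^2+z^2/(1-L^{-2})$, that is, $K_Lt_y^2\le K_Lt^2+2nz^2$. Finally $\sum_yR_y^2\le R^2$. The total is at most $t^4+K_Lt^2(z^2+R)+n(z^2+R)^2$.\qed

\section{A reflection symmetry}\label{app:sym}

Let $b\ne b'$ be blocks, with the scale of $b'$ at least that of $b$. Pair the sites of $b$ having $A=1$ with those having $A=-1$. Exchange the corresponding cubes of $\Lambda$ by translations. This permutation of $\Lambda$ preserves the law of $v^{(0)}$. Since $A$ is periodic, it acts on the columns of $B$ as a signed permutation, which changes the sign of column $b$ and fixes column $b'$. Hence $\E(\K^{-1})_{bb'}=-\E(\K^{-1})_{bb'}=0$.

\end{document}
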